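\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\La}{\Lambda}
\newcommand{\bw}{\bigwedge\nolimits}
\newcommand{\oo}{\otimes}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Grass}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
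\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Integral Borel--Moore homology and motives of determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Borel--Moore homology with integer coefficients of the varieties of general, skew-symmetric and symmetric matrices of bounded rank. The rational groups were found by L\H{o}rincz and Raicu. For general and skew-symmetric matrices there is no torsion. For symmetric matrices all torsion has order two, and we count it in every degree. More strongly, over any perfect field, and with the characteristic inverted if it is positive, we decompose the compactly supported motive of each of these varieties as an explicit direct sum of Tate motives and their reductions modulo two.
\end{abstract}

\maketitle

\section{Introduction}

Pragacz and Ratajski \cite[Remarks~2.3, 2.4]{PR} noticed that an affine determinantal variety can have Borel--Moore homology in odd degrees, so that this homology is not accounted for by the Chow groups studied in \cite[Section~4]{Pra}. The ranks of the homology groups were found by L\H{o}rincz and Raicu \cite[Theorem~1.1]{LR}. Their proof goes through the de Rham cohomology of local cohomology modules, and therefore does not see torsion. For the determinantal hypersurfaces, Alexander duality reduces the integral question to the classical cohomology of $U(n)$, $U(2m)/Sp(m)$ and $U(n)/O(n)$ (see \cite{Dam}). In this paper we find the integral groups for all sizes and all ranks, and we show that the answer already holds at the level of motives. This has further consequences:
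\begin{itemize}
\item It gives the integral Chow groups, and shows that the cycle map is a split injection.
\item It shows that the mixed Hodge structures on Borel--Moore homology are direct sums of Tate structures, and gives the multiplicities.
\item It lifts to motives the vanishing, proved rationally in \cite[Theorem~1.4]{LR}, of the maps between consecutive rank loci.
\end{itemize}

We keep the notation of \cite{LR}, but allow any perfect base field $\kk$. Thus $X$ and $O_p\subset X$ are as in one of the following cases:
\begin{itemize}
\item[(a)] $X=\kk^{m\times n}$ with $m\geq n$, and $O_p$ is the locus of rank $p$;
\item[(b)] $X$ consists of the alternating $n\times n$ matrices, $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$, and $O_p$ is the locus of rank $2p$;
\item[(c)] $X$ consists of the symmetric $n\times n$ matrices, and $O_p$ is the locus of rank $p$.
\end{itemize}
To each closure $\ol O_p\subsetneq X$ we attach two polynomials $P=\sum P_{a,j}t^ay^j$ and $T=\sum T_{a,j}t^ay^j$, written with Gaussian binomial coefficients. In case (a) we put $T=0$ and
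\begin{equation}\label{eq:Pa}
P=\sum_{s=0}^p y^{p-s}\cdot t^{sm+\binom{p-s+1}{2}}\cdot\binom ns_t\cdot\binom{n-1-s}{p-s}_t.
\end{equation}
In case (b) we put $T=0$ and $P=P^{\rm sk}_{n,p}$, where
\begin{equation}\label{eq:Pb}
P^{\rm sk}_{n,p}=\sum_{s=0}^p y^{p-s}\cdot t^{s(n+\epsilon-1)+(p-s)(p-s+1)}\cdot\binom ms_{t^2}\cdot\binom{m-1-s}{p-s}_{t^2}.
\end{equation}
In case (c) we put
\begin{equation}\label{eq:Pc}
P=P^{\rm sk}_{n+1,r}\quad\text{if }p=2r,\qquad\qquad P=t^n\cdot P^{\rm sk}_{n,r}\quad\text{if }p=2r+1,
\end{equation}
and we define $T$ by
\begin{equation}\label{eq:Tc}
P+(1+y)\cdot T=\sum_{s=0}^p y^{p-s}\cdot t^{\binom{s+1}2+\binom{p-s+1}{2}}\cdot\binom ns_t\cdot\binom{n-1-s}{p-s}_t.
\end{equation}
It is part of our results that $T$ is a polynomial with non-negative coefficients.

\begin{theorem}\label{thm:integral}
Let $\kk=\C$ and $\ol O_p\subsetneq X$. Then
\[H_i^{BM}(\ol O_p,\Z)\cong\Z^{f_i}\oplus(\Z/2)^{g_i},\quad\text{where}\quad \sum_i f_iq^i=P(q^2,q),\quad \sum_i g_iq^i=T(q^2,q).\]
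In particular the homology is torsion-free in cases (a) and (b), and its torsion is killed by $2$ in case (c).
\end{theorem}

The polynomials $P(q^2,q)$ are those of \cite[Theorem~1.1]{LR}. We do not use that theorem, so we also obtain a proof of it without $\mc D$-modules.

\begin{example}
Let $X$ be the space of complex symmetric $n\times n$ matrices.
\begin{itemize}
\item For $p=1$ we have $P=t^n$ and $T=t+\cdots+t^{n-1}$, as expected for the cone over $\mathbb{RP}^{2n-1}$.
\item For $n=3$, $p=2$ we have $P=yt^2+t^3+t^5$ and $T=yt^3+t^4$. This gives $\Z$ in degrees $5,6,10$ and $\Z/2$ in degrees $7,8$, in agreement with the cohomology of $U(3)/O(3)$.
\item For $n=4$, $p=2$ we have $P=yt^2+t^5+t^7$ and $T=(1+y)(t^3+t^4+t^5)+t^6$. There is one summand $\Z$ in each of the degrees $5,10,14$, and one summand $\Z/2$ in each of the degrees $6,7,\dots,12$.
\end{itemize}
\end{example}

Let $\La=\Z$ if $\operatorname{char}\kk=0$, and $\La=\Z[1/\operatorname{char}\kk]$ otherwise. We write $M^c(Y)$ for the motive with compact support of $Y$ in Voevodsky's category $\DM(\kk,\La)$.

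\begin{theorem}\label{thm:motive}
For every perfect field $\kk$ and every $\ol O_p\subsetneq X$ there is an isomorphism
\[M^c(\ol O_p)\cong\bigoplus_{a,j\geq0}\Big(\La^{\oplus P_{a,j}}\oplus(\La/2)^{\oplus T_{a,j}}\Big)(a)[2a+j].\]
\end{theorem}

The Betti realization \cite{Ayo} sends $M^c(Y)$ to the complex of Borel--Moore chains of $Y(\C)$, so Theorem~\ref{thm:motive} implies Theorem~\ref{thm:integral}. Applying $\Hom(\Z(a)[2a],-)$ and the Hodge realization \cite{Hub} gives the following.

\begin{corollary}
For $\kk=\C$ we have $CH_a(\ol O_p)\cong\Z^{P_{a,0}}\oplus(\Z/2)^{T_{a,0}}$, and the cycle map to $H^{BM}_{2a}(\ol O_p,\Z)$ is a split injection. As a mixed Hodge structure, $H_i^{BM}(\ol O_p,\Q)\cong\bigoplus_a\Q(a)^{\oplus P_{a,i-2a}}$.
\end{corollary}

In case (a), the Chow groups are in \cite{Pra} and the Hodge numbers are in \cite[Theorem~1.7]{LR}. In cases (b) and (c), the weight filtration on local cohomology, which the method of \cite{LR} needs in order to produce Hodge numbers, was recently found by Perlman \cite{Per}.

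We call a motive \defi{split} if it is a finite direct sum of objects $\La(a)[b]$ and $\La/2(a)[b]$, and \defi{split Tate} if only the first kind occurs.

\begin{theorem}\label{thm:orbits}
In case (c) assume that $\operatorname{char}\kk\neq2$. The motive $M^c(O_p)$ is split Tate in cases (a) and (b), and split in case (c). The map $M^c(\ol O_{p-1})\to M^c(\ol O_p)$ is zero for all $p$ in cases (a) and (b), and for $n-p$ even in case (c).
\end{theorem}

The parity condition cannot be dropped, by \cite[Example~1.5]{LR}. For the cohomology of $O_p$ see \cite[Theorem~1.3]{LR} and, in case (a), \cite{Zac}. For the motives of $\GL_n$ and of Stiefel varieties see \cite{Wil,Gan}.

\medskip
\noindent{\bf Proof strategy.} We work with the homology $W$ of the graded pieces of the Tate filtration of a motive. The steps are as follows.
\begin{enumerate}
\item We bound $W(\ol O_p)$ from above, with coefficients in any field, by a stratification. Comparison with the orbits shows that the bound is sharp in case (a), and sharp modulo $2$ in case (c).
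\item In case (b), $W(\ol O_p)$ is the Koszul homology of an ideal in the ring of Chern classes. This ideal has a linear resolution for the grading that counts odd Chern classes, which makes its Betti numbers independent of the coefficient field.
\item In case (c), the equivariant Bockstein complex is a free resolution of a similar ideal, which we compare with the ideals in (2). This excludes torsion of order $4$.
\item We lift $W(O_p)$ to motivic homology. This splits the motives of the orbits, and the splitting passes to their closures.
\end{enumerate}
The comparison of total Betti numbers of $O_p$, $\ol O_p$ and $\ol O_{p-1}$ is an idea taken from \cite{LR}. The ideals in (2) and (3) are, up to powers of $2$, Pragacz's ideals of polynomials supported on degeneracy loci \cite{Pra,PR}; we derive the properties that we need directly.

\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} sets up the groups $W$, and Section~\ref{sec:orbits} treats the orbits. The closures are treated in Section~\ref{sec:general} for general matrices, in Section~\ref{sec:skew} for skew-symmetric matrices, and in Section~\ref{sec:sym} for symmetric matrices.

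\section{Preliminaries}\label{sec:prelim}

Chow groups are tensored with $\La$. The letter $\F$ denotes a residue field of $\La$, that is, $\Q$ or $\F_\ell$ with $\ell\neq\operatorname{char}\kk$. We write $M\{a\}=M(a)[2a]$. An affine bundle is a composite of torsors under vector bundles.

\subsection{The Tate filtration}
We use the standard properties of $M^c$, for which see \cite[Section~4]{Voe}, and \cite{Kel} in positive characteristic: proper pushforward, flat pullback, localization triangles, Chern classes, homotopy invariance, the projective bundle formula, and duality for smooth varieties. The group $\Hom(\La\{a\}[j],M^c(Y))$ is a higher Chow group. It equals $CH_a(Y)$ for $j=0$, and vanishes if $j<0$ or $a>\dim Y$. We also have $\Hom(\La,\La)=\La$ and
\begin{equation}\label{eq:vanish}
\Hom(\La,\La(w)[i])=0\quad\text{if } w<0,\ \text{ or } i>w,\ \text{ or } w=0\neq i.
\end{equation}

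Let $\mc T$ be the triangulated subcategory generated by the $\La(a)$. By \eqref{eq:vanish}, each $M\in\mc T$ has a finite functorial filtration, with triangles
\begin{equation}\label{eq:slice}
M_{>a}\longrightarrow M_{\geq a}\longrightarrow C_a(M)\{a\}\overset{\delta_a}{\longrightarrow}M_{>a}[1],
\end{equation}
where $C_a(M)$ is a perfect complex of $\La$-modules. The functors $C_a$ are exact and jointly conservative, and $\bigoplus_aC_a$ is a tensor functor to graded complexes; see Huber--Kahn \cite{HK}. For $R=\Q$, $\La$, or a quotient of $\La$, put
\[W_{j,a}(M;R)=H_j(C_a(M)\oo^LR).\]
We omit $R$ when $R=\La$, and an omitted index is summed over. If $M^c(Y)\in\mc T$ we write $W(Y;R)=W(M^c(Y);R)$. This is a version of the weight homology of Gillet--Soul\'e \cite{GS}, and it has localization sequences. The \defi{series} of $W(Y;\F)$ is $\sum\dim W_{j,a}(Y;\F)\cdot t^ay^j$, and $w(Y;\F)$ denotes the total dimension. By universal coefficients, $W(Y)$ has no $\ell$-torsion if and only if $w(Y;\F_\ell)=w(Y;\Q)$. Applying $C_a$ to morphisms gives a natural map
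\[\theta:\Hom(\La\{a\}[j],M\oo R)\longrightarrow W_{j,a}(M;R).\]

When $\operatorname{char}\kk\neq2$, we write $B(Y)$ for the homology of the Bockstein $\beta:W_j(Y;\F_2)\to W_{j-1}(Y;\F_2)$. A summand $\La$ of $W_j$ contributes $\F_2$ to $B_j$. A summand $\Z/2^l$ with $l\geq2$ contributes $\F_2$ to both $B_j$ and $B_{j+1}$. Summands of order $2$ or of odd order contribute nothing. Hence, if $B$ is concentrated in $j=0$ or has the same dimension as $W\oo\Q$, then $W$ has no element of order $4$, and $B=(W/\tors)\oo\F_2$.

If $Y$ is smooth, then $M^c(Y)\{-\dim Y\}$ is dual to the motive of $Y$, so it is a commutative ring object. In this case $W(Y;R)$ is a ring, $\beta$ is a derivation, and $\theta$ and pullbacks are multiplicative.

\begin{lemma}\label{lem:low}
Suppose that $M=M^c(Y)\in\mc T$. Then $W_{j,a}(Y)=0$ if $j<0$ or $a>\dim Y$. For $R=\La$, the map $\theta$ is bijective when $j=0$ and surjective when $j=1$. In particular $W_0(Y)=CH(Y)$.
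\end{lemma}

\begin{proof}
Let $j_0$ be minimal with $W_{j_0}(Y)\neq0$. Then $M_{>a}$ is an iterated extension of objects $\La\{a'\}[j']$ with $a'>a$ and $j'\geq j_0$. By \eqref{eq:vanish} we get $\Hom(\La\{a\}[j],M_{>a})=0$ for $j\leq j_0$, and also $\Hom(\La\{a\}[j],M)=\Hom(\La\{a\}[j],M_{\geq a})$ for all $j$. So \eqref{eq:slice} shows that $\theta$ is bijective for $j\leq j_0$ and surjective for $j\leq j_0+1$. It follows that $j_0\geq0$. If $a$ is maximal with $C_a(M)\neq0$, then $\theta$ is bijective for this $a$ and all $j$, so $a\leq\dim Y$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $M\in\mc T$. Suppose that the torsion of $W(M)$ is killed by $2$, and that $\theta$ maps onto $W(M)/\tors$. If the torsion is non-zero, suppose also that $\theta$ maps onto $W(M;\F_2)$. Then $M$ is split. In particular, an object of $\mc T$ that is a direct summand of a split Tate motive is split Tate.
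\end{lemma}

\begin{proof}
Lift a homogeneous basis of $W(M)/\tors$ to maps $\La\{a\}[j]\to M$. Each element of a homogeneous basis of the torsion is the integral Bockstein of a class in $W(M;\F_2)$. Lifting that class and taking its integral Bockstein, we get a map $\La\{a\}[j]\to M$ which is killed by $2$, and so extends to $\La/2\{a\}[j]$. The sum of all these maps is an isomorphism on $W$, hence an isomorphism.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $M'\overset{f}{\to}M\to M''\to M'[1]$ be a triangle in $\mc T$ with $M''$ split. Suppose that the torsion of $W(M')$ and of $W(M)$ is killed by $2$, and that $w(M'';\F)=w(M;\F)+w(M';\F)$ for all $\F$. Then $f=0$, and $M$ and $M'$ are split.
\end{lemma}

\begin{proof}
The groups $W(M'')$ and $W(M)\oplus W(M')$ have the same numbers of summands $\La$ and $\La/2$. Comparing lengths, we see that $f$ vanishes on $W(-;R)$ for every finite quotient $R$ of $\La$. It therefore also vanishes for $R=\La$. So $W(M'';R)\to W(M'[1];R)$ is onto for all these $R$. As in the previous proof, we obtain maps $s_a:C_a(M')[1]\to C_a(M'')$ whose composites with the maps to $C_a(M')[1]$ are isomorphisms. Since $M''\cong\bigoplus_aC_a(M'')\{a\}$, the sum $s=\bigoplus_as_a\{a\}$ is a map from a split motive to $M''$, and its composite with $M''\to M'[1]$ is an isomorphism. Thus $f=0$ and $M'$ is split. Moreover $M\cong\operatorname{cone}(s)\cong\bigoplus_aC_a(M)\{a\}$ is split.
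\end{proof}

\subsection{Cubes of varieties}
Consider a commutative cube of varieties $Y_I$, $I\subset\{1,\dots,l\}$, with proper maps $Y_I\to Y_{I'}$ for $I'\subset I$, and with all $M^c(Y_I)\in\mc T$. Let $Y^\circ\subset Y_\emptyset$ be an open set over which $Y_I$ is empty for $I\neq\emptyset$. Suppose that $Y_\emptyset\setminus Y^\circ$ has a stratification such that over each stratum, for some $i$, all the maps $Y_{I\cup\{i\}}\to Y_I$ are isomorphisms of reduced schemes. Then $M^c(Y^\circ)\in\mc T$, and there is a spectral sequence
\begin{equation}\label{eq:cube}
E^1_{i,j}=\bigoplus_{|I|=i}W_j(Y_I;R)\ \Longrightarrow\ W_{i+j}(Y^\circ;R).
\end{equation}
Indeed, the complexes of cycles that define $M^c$ are strictly functorial for proper maps and open restrictions, so the cube has a total complex. Over each stratum the total complex is acyclic. By localization it therefore represents $M^c(Y^\circ)$, and we filter it by $|I|$.

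The next lemma is an algebraic form of Vassiliev's conical resolution of the determinant \cite{Vas}; compare also Miller's splitting \cite{Mil}.

\begin{lemma}\label{lem:kernel}
Let $\phi:\mc E\to\mc E'$ be a map of vector bundles on $Y$, and let $Y^\circ$ be the locus where it is injective. Let $Y_k$ be the variety of pairs $(x,K)$ with $K\subset\ker\phi_x$ and $\dim K=k$. Suppose that every $Y_k$, including $Y_0=Y$, is paved by affine spaces. Then $M^c(Y^\circ)\in\mc T$, and $W_{*,a}(Y^\circ;R)$ is the homology of a complex whose $k$-th term is $CH_{a-\binom k2}(Y_k)\oo R$. Up to sign, the differential is pullback to the variety of flags $K_{k-1}\subset K_k\subset\ker\phi_x$, followed by pushforward to $Y_{k-1}$.
\end{lemma}

\begin{proof}
Let $Y_I$ parametrize points $x$ together with a flag in $\ker\phi_x$ whose set of dimensions is $I$. This cube satisfies the conditions above, with $i=\dim\ker\phi_x$. Each $Y_I$ is paved by affine spaces, so $W(Y_I)=W_0(Y_I)$ is free. By \eqref{eq:cube}, $W(Y^\circ;R)$ is the homology of $\bigoplus_ICH(Y_I)\oo R$.

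Consider the classes on $Y_{\{1,\dots,k\}}$ that are pulled back from $Y_k$. They push forward to zero when a subspace of dimension less than $k$ is forgotten. By base change they form, as $k$ varies, a subcomplex with the stated differential. To see that its inclusion is a quasi-isomorphism, filter first by $k=\max I$ and then by the cells of $Y_k$, over which the tautological bundle is trivial. We are reduced to the complex formed by the Chow groups of the partial flag varieties of $\kk^k$, indexed by $I'\subset\{1,\dots,k-1\}$. In the Schubert bases this is a direct sum over permutations in $S_k$, where a permutation contributes the cube of all $I'$ that contain its descent set. Such a cube is acyclic, except for the longest permutation. The latter gives the fundamental class of the complete flag variety, as required.
\end{proof}

\subsection{Equivariant groups}
Let $V=\kk^n$ and $G=\GL(V)$, and let $A=\La[\sigma_1,\dots,\sigma_n]$, where $\sigma_i=c_i(V)$. Let $Y$ be a quasi-affine $G$-variety, or more generally a linearized quasi-projective one, with $M^c(Y)\in\mc T$. As for equivariant Chow groups \cite{EG}, let $E_N$ be the space of surjections $\kk^N\to V$ and put $Y_N=(Y\times E_N)/G$. This is a $Y$-bundle over a Grassmannian, trivial over the Schubert cells, so $M^c(Y_N)\in\mc T$. We define
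\[W^G_{j,a}(Y;R)=W_{j,a+n(N-n)}(Y_N;R)\quad\text{for }N\gg0.\]
This does not depend on $N$ by Lemma~\ref{lem:low}, because $Y_{N+1}$ is a vector bundle over $Y_N$ outside a closed set of codimension $N-n+1$. The groups $W^G(Y;R)$ form an $A$-module, on which $\sigma_i$ lowers $a$ by $i$. The localization sequences and the Bockstein are $A$-linear, and $W^G_0(Y)=CH^G(Y)$. We write $B^G(Y)$ for the Bockstein homology.

\begin{lemma}\label{lem:EM}
There is an Eilenberg--Moore spectral sequence
\[E^2_{i,j}=\Tor_i^A(W_j^G(Y;R),\La)\ \Longrightarrow\ W_{i+j}(Y;R).\]
In particular, if $W^G(Y;\F)$ is free over $A\oo\F$, then pullback induces an isomorphism $W^G(Y;\F)\oo_A\La\cong W(Y;\F)$.
\end{lemma}

\begin{proof}
Let $Y'$ be the quotient of $Y\times E_N$ by the diagonal torus. It is an affine bundle over a complete flag bundle over $Y_N$, so $W(Y';R)=\La[x_1,\dots,x_n]\oo_AW(Y_N;R)$ up to a shift, where the $x_i$ are the Chern roots of $V$. The variety $Y\times E_N$ is the complement of the coordinate hyperplanes in a sum of $n$ line bundles over $Y'$. Apply \eqref{eq:cube} to the intersections of these hyperplanes. The $E^1$ page is the Koszul complex of $x_1,\dots,x_n$ on $W(Y';R)$. Since $\La[x_1,\dots,x_n]$ is free over $A$, the $E^2$ page is as stated. Finally, the complement of $Y\times E_N$ in $Y\times\Hom(\kk^N,V)$ has large codimension, so in any given range of $a$ the abutment is $W(Y;R)$ for $N\gg0$.
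\end{proof}

\subsection{Binomial identities}
For $-1\leq p\leq n$, let $\nu(n,p)$ be the coefficient of $z^p$ in $(1-z)^{-1}(1-2z)^{-(n-p)}$. The coefficient of $z^p$ in $(1-2z)^{-(n-p+1)}$ is $2^p\binom np$. Adding the generating functions therefore gives
\begin{equation}\label{eq:nu}
\nu(n,p)+\nu(n,p-1)=2^p\binom np,\qquad \nu(n,p)+\nu(n+1,p)=2^{p+1}\binom np.
\end{equation}

Next, suppose that $\Pi_{-1}=0$ and that, for some sequence $\gamma_0,\gamma_1,\dots$ and all $0\leq p<n$,
\begin{equation}\label{eq:rec}
\Pi_p+y\,\Pi_{p-1}=\binom np_t\cdot\sum_{s=0}^p\gamma_s\,y^{p-s}\,t^{\binom{p-s}2}\binom ps_t.
\end{equation}
Then
\begin{equation}\label{eq:sol}
\Pi_p=\sum_{s=0}^p\gamma_s\,y^{p-s}\,t^{\binom{p-s+1}2}\binom ns_t\binom{n-1-s}{p-s}_t.
\end{equation}
This follows from $t^j\binom{l-1}{j}_t+\binom{l-1}{j-1}_t=\binom lj_t$ and $\binom ns_t\binom{n-s}{p-s}_t=\binom np_t\binom ps_t$, as in \cite[Section~4.3]{LR}. When $\gamma_s=\gamma^s$, the sum in \eqref{eq:rec} equals $\prod_{i=0}^{p-1}(\gamma+yt^i)$.

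\section{Motives of matrix orbits}\label{sec:orbits}

In this section we prove the first assertion of Theorem~\ref{thm:orbits}. We will use the following remark repeatedly. Let $\mc E$ be a vector bundle of rank $l$ on a smooth variety $Y$, and let $\mc E^\times$ be the complement of the zero section. Then $M^c(\mc E^\times)$ is the cone of $c_l(\mc E):M^c(Y)\to M^c(Y)\{l\}$, so that
\begin{equation}\label{eq:sphere}
M^c(\mc E^\times)\cong M^c(Y)\{l\}\oplus M^c(Y)[1]\qquad\text{if }c_l(\mc E)=0.
\end{equation}
In each of the three cases, recording the row space of a matrix exhibits $O_p$ as the locus of maximal rank in a vector bundle over a Grassmannian. Lemma~\ref{lem:kernel} applies, since the $Y_k$ are vector bundles over two-step flag varieties. Hence $M^c(O_p)\in\mc T$, and by localization $M^c(\ol O_p)\in\mc T$.

\subsection{General matrices}
\begin{proposition}\label{prop:gen-orbit}
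In case (a), $M^c(O_p)$ is split Tate, and the series of $W(O_p;\F)$ is $\binom np_t\cdot\prod_{i=0}^{p-1}(t^m+yt^i)$.
\end{proposition}

\begin{proof}
Let $Y^i$ parametrize the flags $K_0\subset K_1\subset\dots\subset K_p=\kk^n$ with $\dim K_l=n-p+l$, together with an injection $K_i/K_0\to\kk^m$. On $Y^{i-1}$ consider the bundle
\[\mc E_i=\Hom\big(K_i/K_{i-1},\ \kk^m/(K_{i-1}/K_0)\big)\]
of rank $m-i+1$. Then $Y^i$ is an affine bundle of rank $i-1$ over $\mc E_i^\times$. The top Chern class of $\mc E_i$ is the part of degree $m-i+1$ of $c(K_i/K_0)^{-1}=c(K_0\oplus\kk^n/K_i)$. It vanishes, because the last bundle has rank $n-i\leq m-i$. By \eqref{eq:sphere}, each $M^c(Y^i)$ is split Tate, and the $i$-th step multiplies the series by $t^m+yt^{i-1}$. Since $Y^p$ is the complete flag bundle of a rank $p$ bundle on $O_p$, the result follows from Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Skew-symmetric and symmetric matrices}
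From here until Section~\ref{subsec:char2} we assume in case (c) that $\operatorname{char}\kk\neq2$. Write $X=\bw^2V$ or $X=\Sym^2V$, and let $O$ be the orbit of corank $c$. A point of $O$ is a subspace $U\subset V$ of dimension $n-c$ with a non-degenerate alternating or symmetric form.

For $0\leq c\leq n$, put $r=\lfloor(n-c)/2\rfloor$ and $R_c=\La[b_1,\dots,b_r,e_1,\dots,e_c]$, with $\deg b_i=2i$ and $\deg e_i=i$. Define a ring map $\rho_c:A\to R_c$ by
\[1+\sum_i\rho_c(\sigma_i)z^i=\Big(1+\sum_ib_iz^{2i}\Big)\cdot\Big(1+\sum_ie_iz^i\Big).\]
The following is the calculation of \cite[Section~3]{LR}, arranged so as to hold over any coefficient field.

\begin{lemma}\label{lem:tor}
There is an isomorphism of algebras $\Tor^A(R_c,\F)\cong H\oo\bw(\zeta_i:i\in\Sigma)$. Here $H=\Tor_0$ has Hilbert series $\binom{r+\lfloor c/2\rfloor}{r}_{t^2}$, and $\zeta_i\in\Tor_1$ has degree $i$. The set $\Sigma$ consists of the $r$ odd integers in $(c,c+2r]$, together with $n$ if $n-c$ is odd.
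\end{lemma}

\begin{proof}
We compute the Koszul homology of the $\rho_c(\sigma_i)$ on $R_c\oo\F$. The first $c$ of them form a regular sequence with quotient $\F[b_1,\dots,b_r]$. In this quotient $e_i$ is the coefficient of $z^i$ in $(1+\sum b_lz^{2l})^{-1}$, so $e_i=0$ for $i$ odd. Hence $\rho_c(\sigma_i)$ becomes zero for $i\in\Sigma$. There remain the $r$ even indices in $(c,c+2r]$. The quotient by these elements is the standard presentation of the cohomology ring of $\Gr(r,r+\lfloor c/2\rfloor)$, with degrees doubled. It has finite dimension, so they form a regular sequence.
\end{proof}

Let $O'$ parametrize lines $\ell_1,\ell_1',\dots,\ell_r,\ell'_r\subset V$, trivializations of the $\ell_i\oo\ell_i'$, and, if $n-c$ is odd, a vector $v\in V$, such that the lines and the vector are linearly independent. There is an equivariant map $\pi:O'\to O$. It takes $U$ to be the span, and gives $U$ the form for which the $\ell_i\oplus\ell_i'$ are mutually orthogonal hyperbolic planes, with pairings given by the trivializations, and $v$ is a unit vector orthogonal to them.

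\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item[(i)] The motive $M^c(O')$ is split Tate.
\item[(ii)] The pullback $\pi^*$ on motives has a left inverse in case (b). In case (c) it has a left inverse up to multiplication by a power of $2$. The same holds for $O'_N\to O_N$.
\item[(iii)] We have $W^G(O')=W_0^G(O')=\La[x_1,\dots,x_r,e_1,\dots,e_c]$, where $x_i=c_1(\ell_i)$ and $e_i=c_i(V/U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mc E$ be a bundle of rank $l\geq2$ with vanishing odd Chern classes on a smooth variety $Y$. Let $\tilde Y$ parametrize the planes $\mc U\subset\mc E$ with a trivialization of $\det\mc U$. We claim that $M^c(\tilde Y)$ is a sum of twists and shifts of $M^c(Y)$.

Let $S=\La[c_2,c_4,\dots,c_{2\lfloor l/2\rfloor}]$. Let $S'$ be the quotient of $\La[u_1,u_2,q_1,\dots,q_{l-2}]$ by the components of odd degree of $(1+u_1+u_2)(1+q_1+\dots+q_{l-2})$. The even components make $S'$ a finite free $S$-algebra. Any homogeneous basis of $S'$ decomposes $M^c(\Gr(2,\mc E))$ into twists of $M^c(Y)$, and $M^c(\tilde Y)$ is the cone of multiplication by $u_1$. Now $S'/(u_1)=\La[u_2,q_2,q_4,\dots]$ is free over $S$, with basis $u_2^i$ for $i<\lfloor l/2\rfloor$. So the image and the kernel of $u_1$ are free graded summands of $S'$. In suitable bases of source and target, $u_1$ is thus the sum of an identity map and a zero map, which proves the claim.

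The odd Chern classes of $\mc E/\mc U$ vanish on $\tilde Y$, so the construction can be repeated. Start from a point with $\mc E=V$ if $n-c$ is even, and from $V\setminus\{0\}$ with $\mc E=V/\langle v\rangle$ if $n-c$ is odd. After $r$ steps we have a variety with split Tate motive. To reach $O'$ we lift each plane to $V$, choose a line $\ell_i$ in it, and choose a complement $\ell_i'$. These steps are affine bundles and $\mathbb P^1$-bundles.

(ii) Let $O''\to O$ parametrize the isotropic flags $U_1\subset\dots\subset U_r\subset U$, together with a unit vector in $U_r^\perp/U_r$ if $n-c$ is odd. Setting $U_i=\ell_1+\dots+\ell_i$ makes $O'$ an affine bundle over $O''$: one chooses an isotropic line $\ell_1'$ not orthogonal to $\ell_1$, and continues in $(\ell_1+\ell_1')^\perp$. In case (b), $O''\to O$ is a tower of projective bundles. In case (c) it is a tower of smooth quadric bundles and \'etale double covers. At each step, pullback followed by multiplication with the top power of the hyperplane class and by pushforward is multiplication by $1$ in case (b), and by $2$ in case (c).

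(iii) Choosing a complement to $U$ gives an affine bundle $E_N/(\mathbb G_m^r\times\GL_c)\to O'_N$. Its total space is open in a vector bundle over $(\mathbb P^{N-1})^r\times\Gr(c,N)$, with complement of codimension at least $N-n+1$. Now use Lemma~\ref{lem:low}.
\end{proof}

Since $O$ is open in a vector bundle over a Grassmannian, $CH^G(O)$ is generated by the Chern classes of $U$ and $V/U$. On $O'$ we have $c(U)=\prod_i(1-x_i^2)$, so the image of $CH^G(O)$ in $CH^G(O')$ is $R_c$, with $A$ acting through $\rho_c$. Lemma~\ref{lem:cover} therefore gives
\begin{equation}\label{eq:WGO}
W^G(O)/\tors=R_c,\quad\text{in degree }j=0.
\end{equation}
The torsion is zero in case (b), and is killed by a power of $2$ in case (c).

\begin{proposition}\label{prop:skew-orbit}
In case (b), $M^c(O_p)$ is split Tate, and the series of $W(O_p;\F)$ is $\binom mp_{t^2}\cdot\prod_{i=0}^{p-1}(t^{n+\epsilon-1}+yt^{2i})$.
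\end{proposition}

\begin{proof}
The motive is split Tate by Lemmas~\ref{lem:cover} and~\ref{lem:criterion}. By \eqref{eq:WGO} and Lemmas~\ref{lem:EM} and~\ref{lem:tor}, the series is
\[t^{\dim O_p}\cdot\binom mp_{t^{-2}}\cdot\prod_{i=0}^{p-1}\big(1+yt^{-(n+\epsilon-1-2i)}\big).\]
It remains to note that $\dim O_p=p(2n-2p-1)=2p(m-p)+p(n+\epsilon-1)$.
\end{proof}

\subsection{Symmetric matrices at the prime two}
Let $O=O_p$ be a symmetric orbit, and put $c=n-p$ and $\ol A=A\oo\F_2$.

\begin{proposition}\label{prop:mod2}
\begin{enumerate}
\item[(i)] The series of $W(O;\F_2)$ is the right side of \eqref{eq:rec} with $\gamma_s=t^{\binom{s+1}2}$. In particular $w(O;\F_2)=2^p\binom np$.
\item[(ii)] The $\ol A$-module $W^G(O;\F_2)$ is finite free, and $B^G(O)=R_c\oo\F_2$, in degree $j=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:kernel} to the bundle $\Sym^2U$ over $\Gr(p,V)$, and to its equivariant approximations. With $s=p-k$, the variety $Y_k$ is the bundle $\Sym^2U'$ over the variety of flags $U'\subset U\subset V$ with $\dim U'=s$. The differential $\xi$ pulls back to the flags $U'\subset U''\subset U$ with $\dim U''=s+1$, multiplies by the Euler class of $\Sym^2U''/\Sym^2U'$, and forgets $U'$. This Euler class is $2c_1(U''/U')\cdot c_s(U'\oo U''/U')$. So $\xi$ is divisible by $2$, which gives (i).

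Let $x_1,\dots,x_p$ now be the Chern roots of $U$. The equivariant complex has terms
\[CH^G(Y_k)=\La[x_1,\dots,x_p]^{S_s\times S_{p-s}}\oo\La[e_1,\dots,e_c].\]
They are finite free over $A$, which gives the first claim in (ii). The Bockstein homology is the homology of $\xi/2$ modulo $2$. Write an element of $CH^G(Y_k)$ as an $S_p$-equivariant family of polynomials $f_J$, indexed by the subsets $J\subset\{1,\dots,p\}$ of size $s$. The pushforward formula for a projective bundle gives
\[\Big(\frac\xi2f\Big)_J=\pm\sum_{l\in J}x_l\,f_{J\setminus l}\prod_{i\in J\setminus l}\frac{x_l+x_i}{x_l-x_i}\ \equiv\ \sum_{l\in J}x_l\,f_{J\setminus l}\pmod2,\qquad |J|=s+1.\]
Substitute $x_i=u_i^2$ and send $f$ to $\sum_Jf_J\prod_{i\notin J}u_i$. This identifies the complex modulo $2$ with $\F_2[u_1,\dots,u_p]^{S_p}\oo\F_2[e_1,\dots,e_c]$. The operator $\xi/2$ becomes the derivation $D$ with $Du_i=u_i^2$ and $De_i=0$, that is, $Sq^1$ on the cohomology of $BO(p)\times BU(c)$.

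The homology of $D$ is classical. If $w_i$ are the elementary symmetric functions of the $u_i$, then $Dw_1=w_1^2$ and $Dw_{2i}=w_{2i+1}+w_1w_{2i}$. So $\F_2[w_1,\dots,w_p]$ is the tensor product of the complexes $\F_2[w_{2i},Dw_{2i}]$ for $2i<p$, and of $\F_2[w_1]$ for $p$ odd or $\F_2[w_1,w_p]$ for $p>0$ even. Its homology is $\F_2[w_2^2,w_4^2,\dots]$. These classes are polynomials in the $u_i^2$, so they lie in the term $k=0$. Thus $B^G(O)$ is concentrated in $j=0$, and it equals $R_c\oo\F_2$ by \eqref{eq:WGO}.
\end{proof}

\begin{lemma}\label{lem:etale}
The motive $M=M^c(O)\oo\F_2$ is a direct sum of objects $\F_2(a)[b]$ in $\DM(\kk,\F_2)$. Hence $\theta$ maps onto $W(O;\F_2)$.
\end{lemma}

\begin{proof}
Over $\ol\kk$, the reductive part of the stabilizer of a point of $O$ is $O(p)\times\GL_c$. So the equivariant \'etale cohomology of $O_{\ol\kk}$ modulo $2$ is $\F_2[w_1,\dots,w_p,e_1,\dots,e_c]$, where the $w_i$ are the Stiefel--Whitney classes of $U$. These classes are defined over $\kk$ (see \cite{Jar}), and over $\ol\kk$ they satisfy $c_i(U)=w_i^2$. This ring is thus free of rank $2^p\binom np$ over $\ol A$. Apply the Gysin sequences to the torus bundle in the proof of Lemma~\ref{lem:EM}, whose Chern classes form a regular sequence. They show that $H^*(O_{\ol\kk},\F_2)$ has dimension $2^p\binom np$ and is generated by the $w_i$ and $e_i$. In particular it has a basis of classes defined over $\kk$.

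Let $(-)^{et}$ be the realization in the derived category of \'etale $\F_2$-sheaves on $\operatorname{Spec}\kk$. Call an object of that category constant if it is a finite sum of shifts of $\F_2$. We have shown that $M^{et}$ is constant, with cohomology of dimension $w(O;\F_2)$. The realizations of the graded pieces in \eqref{eq:slice} are constant, and their dimensions also add up to $w(O;\F_2)$. So every map $M_{\geq a}^{et}\to(C_a\{a\})^{et}$ is onto on cohomology.

Suppose that $M^{et}_{\geq a}$ is constant. A graded linear section on cohomology defines a morphism $s:(C_a\{a\})^{et}\to M^{et}_{\geq a}$ whose composite with the projection is an isomorphism. Hence $\delta_a^{et}=0$, and $M^{et}_{>a}\cong\operatorname{cone}(s)$ is constant. By ascending induction, $\delta_a^{et}=0$ for all $a$.

We now use descending induction. If $M_{>a}$ is a sum of objects $\F_2(a')[b]$, then $\delta_a$ is a matrix with entries in motivic cohomology groups $H^i(\kk,\F_2(w))$. These groups vanish for $i>w$. For $i\leq w$ they map isomorphically to $H^i_{et}(\kk,\F_2)$, by Voevodsky's proof of the Milnor conjecture \cite{Voe2}. So $\delta_a=0$, and $M_{\geq a}$ is again such a sum.
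\end{proof}

\begin{proposition}\label{prop:sym-orbit}
In case (c), $M^c(O)$ is split, and $W(O;\F)=\Tor^A(R_c,\F)$ for $\F\neq\F_2$.
\end{proposition}

\begin{proof}
The second claim follows from \eqref{eq:WGO} and Lemma~\ref{lem:EM}. By Proposition~\ref{prop:mod2}, the differential graded algebra $\mc W=(W^G(O;\F_2),\beta)$ is a free resolution of $R_c\oo\F_2$ over $\ol A$. By Lemma~\ref{lem:EM}, $(W(O;\F_2),\beta)=\mc W\oo_{\ol A}\F_2$. If $\mc K$ is the Koszul resolution of $\F_2$ over $\ol A$, we have quasi-isomorphisms of differential graded algebras
\[\mc W\oo_{\ol A}\F_2\longleftarrow\mc W\oo_{\ol A}\mc K\longrightarrow R_c\oo_A\mc K.\]
Hence $B(O)\cong\Tor^A(R_c,\F_2)$ as algebras. By Lemma~\ref{lem:tor}, the dimension of $\Tor^A(R_c,\F)$ does not depend on $\F$. So the torsion of $W(O)$ is killed by $2$, and $B(O)=(W(O)/\tors)\oo\F_2$.

The image $\Gamma$ of $\theta$ in $W(O)/\tors$ is a subring. It contains the parts with $j\leq1$ by Lemma~\ref{lem:low}. These generate $B(O)$ by Lemma~\ref{lem:tor}, so $\Gamma$ maps onto $(W(O)/\tors)\oo\F_2$. On the other hand, Lemma~\ref{lem:cover}(i),(ii) shows that the quotient by $\Gamma$ is killed by a power of $2$. Therefore $\Gamma=W(O)/\tors$, and we conclude by Lemmas~\ref{lem:etale} and~\ref{lem:criterion}.
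\end{proof}

\section{The case of general matrices}\label{sec:general}

In this section we prove Theorems~\ref{thm:motive} and~\ref{thm:orbits} in case (a). The following bound will also be used for symmetric matrices.

\begin{proposition}\label{prop:bound}
In cases (a) and (c) we have $w(\ol O_p;\F)\leq\nu(n,p)$ for all $p$ and all $\F$.
\end{proposition}

\begin{proof}
For $p=n$ both sides equal $1$, so let $c=n-p\geq1$. Regard matrices as linear maps $\phi$ with source $\kk^n$, and fix a complete flag $V_\bullet$ in $\kk^n$. The sets
\[Z^j=\{\phi\in X:\dim(\ker\phi\cap V_{c+j})\geq c\}\]
form a closed filtration $\emptyset=Z^{-1}\subset Z^0\subset\dots\subset Z^p=\ol O_p$. On $Z^j\setminus Z^{j-1}$, the subspace $K=\ker\phi\cap V_{c+j}$ has dimension $c$ and is not contained in $V_{c+j-1}$. Such subspaces form $\binom{c+j-1}{j}$ Schubert cells. The map $\phi\mapsto K$ is equivariant for the stabilizer of the flag, so it is a trivial bundle over each cell.

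The fiber over $K$ is the open subset of the vector space $\{\phi\in X:\phi(K)=0\}$ on which $\phi$ is injective on $V_{c+j}/K$. Apply Lemma~\ref{lem:kernel} to it. Here $Y_k$ is a vector bundle over $\Gr(k,j)$, so the fiber has $w\leq\sum_k\binom jk=2^j$. Altogether
\[w(\ol O_p;\F)\leq\sum_{j=0}^p\binom{c+j-1}{j}2^j=\nu(n,p).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:motive} and~\ref{thm:orbits} in case (a)]
By Propositions~\ref{prop:gen-orbit} and~\ref{prop:bound}, localization, and \eqref{eq:nu},
\begin{equation}\label{eq:sandwich}
2^p\binom np=w(O_p;\F)\leq w(\ol O_p;\F)+w(\ol O_{p-1};\F)\leq\nu(n,p)+\nu(n,p-1)=2^p\binom np.
\end{equation}
So equality holds throughout, and the localization sequence breaks into short exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow W_j(\ol O_p;\F)\longrightarrow W_j(O_p;\F)\longrightarrow W_{j-1}(\ol O_{p-1};\F)\longrightarrow0.
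\end{equation}
As $w(\ol O_p;\F)=\nu(n,p)$ for every $\F$, the group $W(\ol O_p)$ is free. Lemma~\ref{lem:triangle} shows that $M^c(\ol O_p)$ is split Tate, and that the map to it from $M^c(\ol O_{p-1})$ is zero. By \eqref{eq:ses}, the series satisfy \eqref{eq:rec} with $\gamma_s=t^{ms}$, and \eqref{eq:sol} gives \eqref{eq:Pa}.
\end{proof}

\section{The case of skew-symmetric matrices}\label{sec:skew}

In this section $X=\bw^2V$, and $Z_c$ is the locus of corank at least $c$, for $c\equiv n\pmod2$. By \eqref{eq:WGO}, the groups $W^G$ of all orbits are torsion-free and concentrated in $j=0$. So the equivariant localization sequences are short exact, and $J_c=W^G(Z_c)$ is an ideal of $A=W^G(X)$. Lemma~\ref{lem:EM} gives
\begin{equation}\label{eq:skewTor}
W_j(Z_c;\F)=\Tor_j^A(J_c,\F),
\end{equation}
where the internal degree on the right is $\dim X-a$.

The orbit of corank $c$ has normal bundle $\bw^2(V/U)$. If $y_1,\dots,y_c$ are the Chern roots of $V/U$, its Euler class is the Schur polynomial
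\begin{equation}\label{eq:Delta}
\Delta_c=\prod_{i<l}(y_i+y_l)=s_{(c-1,\dots,1,0)}(y)=\det(e_{c-2i+l})_{1\leq i,l\leq c-1},
\end{equation}
see \cite[Chapter~I, (3.5) and Section~3, Example~7]{Mac}. By the self-intersection formula, the restriction of $\rho_c$ to $J_c$ is $\Delta_c$ times the restriction to the orbit. We obtain exact sequences
\begin{equation}\label{eq:J}
0\longrightarrow J_{c+2}\longrightarrow J_c\overset{\rho_c}{\longrightarrow}\Delta_cR_c\longrightarrow0,\qquad\text{with }J_\epsilon=A\text{ and }J_{n+2}=0.
\end{equation}

\begin{proposition}\label{prop:linear}
The map $\Tor^A(J_{c+2},\F)\to\Tor^A(J_c,\F)$ is zero for all $c$ and all $\F$.
\end{proposition}

\begin{proof}
We introduce a second grading, the \defi{odd degree}. The variables $\sigma_i$ and $e_i$ with $i$ odd have odd degree $1$, and all the other variables of $A$ and $R_c$ have odd degree $0$. The maps $\rho_c$ are homogeneous for this grading, so by \eqref{eq:J} the ideals $J_c$ are homogeneous. In \eqref{eq:Delta}, the entries of column $l$ have odd degree $1$ if $c+l$ is odd, and $0$ otherwise. Hence $\Delta_c$ has odd degree $\kappa=\lfloor c/2\rfloor$.

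Since $n-c$ is even, the proof of Lemma~\ref{lem:tor} shows that $H$ has odd degree $0$ and that each $\zeta_i$ has odd degree $1$. So $\Tor_j^A(\Delta_cR_c,\F)$ is concentrated in odd degree $\kappa+j$. The ideal $J_{c+2}$ is filtered by the modules $\Delta_lR_l$ with $l\geq c+2$, so $\Tor_j^A(J_{c+2},\F)$ lies in odd degrees at least $\kappa+j+1$.

We show by ascending induction on $c$ that $\Tor_j^A(J_c,\F)$ is concentrated in odd degree $\kappa+j$. This is clear for $J_\epsilon=A$. If it holds for $c$, then the map in the statement vanishes for degree reasons. So $\Tor_j^A(J_{c+2},\F)$ is a quotient of $\Tor^A_{j+1}(\Delta_cR_c,\F)$, and lies in odd degree $\kappa+1+j$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:motive} and~\ref{thm:orbits} in case (b)]
Let $\Pi_p$ be the series of $W(\ol O_p;\F)$. By \eqref{eq:skewTor}, \eqref{eq:J} and Proposition~\ref{prop:linear}, $\Pi_p+y\Pi_{p-1}$ is the series of $W(O_p;\F)$. By Proposition~\ref{prop:skew-orbit}, this is the recursion \eqref{eq:rec} with $(n,t)$ replaced by $(m,t^2)$ and with $\gamma_s=t^{s(n+\epsilon-1)}$. So $\Pi_p=P^{\rm sk}_{n,p}$ for $p<m$ and every $\F$. In particular $W(\ol O_p)$ is free, and Lemma~\ref{lem:triangle} finishes the proof.
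\end{proof}

For later use, we note that the same recursion and \eqref{eq:nu} give
\begin{equation}\label{eq:skewtotal}
\dim\Tor^A(J_{n-2p},\F)=\nu(m,p)\qquad\text{for }0\leq p\leq m.
\end{equation}

\section{The case of symmetric matrices}\label{sec:sym}

In this section $X=\Sym^2V$, and $Z_c=\ol O_{n-c}$ for $0\leq c\leq n$. Recall that $\operatorname{char}\kk\neq2$ until Section~\ref{subsec:char2}.

\subsection{The Bockstein complex}
By Propositions~\ref{prop:mod2}(i) and~\ref{prop:bound}, the chain \eqref{eq:sandwich} holds for $\F=\F_2$. So \eqref{eq:ses} is exact for $\F=\F_2$, and by \eqref{eq:sol}, for $p<n$,
\begin{equation}\label{eq:mod2series}
\text{the series of }W(\ol O_p;\F_2)\text{ is the right side of \eqref{eq:Tc}.}
\end{equation}

\begin{lemma}\label{lem:bock}
For every $p$, the $\ol A$-module $W^G(\ol O_p;\F_2)$ is finite free, the map to it from $W^G(\ol O_{p-1};\F_2)$ is zero, and $B^G(\ol O_p)$ is concentrated in $j=0$.
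\end{lemma}

\begin{proof}
We use induction on $p$. By Proposition~\ref{prop:mod2}(ii) and the induction hypothesis, the boundary map
\[\partial:W^G_j(O_p;\F_2)\longrightarrow W^G_{j-1}(\ol O_{p-1};\F_2)\]
is a map of finite free $\ol A$-modules. By Lemma~\ref{lem:EM}, its reduction modulo $\sigma_1,\dots,\sigma_n$ is the surjection in \eqref{eq:ses}. So $\partial$ is onto by Nakayama's lemma. Its kernel is then $W^G_j(\ol O_p;\F_2)$, which gives the first two claims. The resulting short exact sequence of Bockstein complexes yields exact sequences $B^G_j(\ol O_{p-1})\to B_j^G(\ol O_p)\to B_j^G(O_p)$, whose outer terms vanish for $j>0$.
\end{proof}

\subsection{Comparison with the skew-symmetric ideals}
For $0\leq c\leq n+1$ put
\[L_c=\bigcap_{0\leq l<c}\ker\rho_l\subset A.\]
Thus $L_0=A$ and $L_{n+1}=0$. The orbit of corank $c$ has normal bundle $\Sym^2(V/U)$. Its Euler class is $2^c\nabla_c$, where $\nabla_c=e_c\Delta_c$ and $e_0=1$. The polynomial $\nabla_c$ has degree $\binom{c+1}2$ and is non-zero modulo $2$.

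\begin{lemma}\label{lem:L}
The torsion of $W^G(Z_c)$ is $2$-primary, and $W^G(Z_c)/\tors\cong L_c$, in degree $j=0$. Moreover $L_c/L_{c+1}\cong\nabla_cR_c$.
\end{lemma}

\begin{proof}
After inverting $2$, the groups $W^G$ of all orbits are torsion-free and concentrated in $j=0$, by \eqref{eq:WGO}. So $W^G(Z_c)[1/2]$ embeds in $A[1/2]$, and $W^G(Z_c)/\tors$ is isomorphic to the image $I_c$ of $CH^G(Z_c)$ in $A$. As in \eqref{eq:J}, the self-intersection formula gives
\[\rho_c(I_c)=2^c\nabla_cR_c,\qquad I_{c+1}[1/2]=(I_c\cap\ker\rho_c)[1/2].\]
By induction, $I_c[1/2]=L_c[1/2]$.

By Lemma~\ref{lem:bock} in degree $j=0$, the map $CH^G(Z_{c+1})\to CH^G(Z_c)$ is zero modulo $2$. Hence $I_{c+1}\subset2I_c$ and $I_c\subset2^cA$, so that $2^{-c}I_c\subset L_c$. Since $\nabla_c$ is non-zero in the domain $R_c\oo\F_2$, we have
\[\rho_c(L_c)\subset R_c\cap\nabla_cR_c[1/2]=\nabla_cR_c=\rho_c(2^{-c}I_c).\]
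Thus $\rho_c(L_c)=\nabla_cR_c$ and $L_c=2^{-c}I_c+L_{c+1}$. By descending induction, $L_{c+1}=2^{-c-1}I_{c+1}\subset2^{-c}I_c$, and so $L_c=2^{-c}I_c$.
\end{proof}

We use primes for the objects attached to $n+1$ in place of $n$. Thus $A'=A[\sigma_{n+1}]$, and $J'_l\subset A'$ are the ideals of Section~\ref{sec:skew} for alternating matrices of size $n+1$.

\begin{lemma}\label{lem:compare}
Let $0\leq c\leq n$. If $n-c$ is odd, then $L_c=J_{c+1}$. If $n-c$ is even, then $L_c\cong J'_{c+1}/\sigma_{n+1}J'_{c+1}$, and hence $\Tor^A(L_c,\F)\cong\Tor^{A'}(J'_{c+1},\F)$.
\end{lemma}

\begin{proof}
Suppose that $n-c$ is odd. By \eqref{eq:J}, $J_{c+1}$ is the intersection of the $\ker\rho_l$ with $l<c$ and $l\equiv n\pmod 2$. For such $l>0$, the map $\rho_{l-1}$ is obtained from $\rho_l$ by setting $e_l=0$. So $J_{c+1}=L_c$.

Suppose that $n-c$ is even. By \eqref{eq:J}, $A'/J'_{c+1}$ is filtered by the modules $\Delta_lR'_l$ with $l<c$ and $l\equiv c-1\pmod2$. On $R_l'$, the element $\sigma_{n+1}$ acts as the non-zerodivisor $b_{r'}e_l$, where $r'=(n+1-l)/2\geq1$. So $L=J'_{c+1}/\sigma_{n+1}J'_{c+1}$ is an ideal of $A$, and $A/L$ is filtered by the modules $R'_l/(b_{r'}e_l)$, shifted in degree by $\binom l2$.

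We have $R'_l/(b_{r'})=R_l$, and $R'_l/(e_l)=R_{l-1}$ for $l>0$. Under these identifications $\rho'_l$ induces $\rho_l$ and $\rho_{l-1}$, so $L\subset L_c$. Moreover $R'_l/(b_{r'}e_l)$ has a submodule generated by $e_l$ and isomorphic to $R_l$, with quotient $R_{l-1}$ (zero if $l=0$). So $A/L$ is torsion-free, with Hilbert series $\sum_{l<c}t^{\binom{l+1}2}\operatorname{Hilb}(R_l)$. By Lemma~\ref{lem:L}, $A/L_c$ has the same Hilbert series, and therefore $L=L_c$. The last claim follows because $\sigma_{n+1}$ is a non-zerodivisor on $J'_{c+1}$.
\end{proof}

\subsection{The proof of Theorems~\ref{thm:motive} and~\ref{thm:orbits} in case (c)}
Let $c=n-p$. For $\F\neq\F_2$, Lemmas~\ref{lem:L} and~\ref{lem:EM} give
\[W(\ol O_p;\F)=\Tor^A(L_c,\F).\]
By Lemmas~\ref{lem:bock} and~\ref{lem:L}, the complex $(W^G(\ol O_p;\F_2),\beta)$ is a free resolution of $L_c\oo\F_2$ over $\ol A$. Its reduction modulo $\sigma_1,\dots,\sigma_n$ is $(W(\ol O_p;\F_2),\beta)$, so
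\[B(\ol O_p)=\Tor^A(L_c,\F_2).\]
By Lemma~\ref{lem:compare} and \eqref{eq:skewtotal}, all these spaces have the same dimension. It equals $\nu(\lceil n/2\rceil,r)$ if $p=2r$, and $\nu(\lfloor n/2\rfloor,r)$ if $p=2r+1$. Hence the torsion of $W(\ol O_p)$ is killed by $2$.

Let $p<n$. Lemma~\ref{lem:compare} and \eqref{eq:skewTor} show that the series of $W(\ol O_p;\Q)$ is \eqref{eq:Pc}. The factor $t^n$ arises because $\dim X=\binom{n+1}2=\binom n2+n$. A summand $\Z/2$ of $W_{j,a}$ contributes $(1+y)t^ay^j$ to the series modulo $2$. So \eqref{eq:mod2series} and \eqref{eq:Tc} give
\[W_{j,a}(\ol O_p)\cong\La^{P_{a,j}}\oplus(\Z/2)^{T_{a,j}}.\]

It remains to split the motives. Suppose that $0\leq p\leq n$ and $n-p$ is even. We claim that $w(O_p;\F)=w(\ol O_p;\F)+w(\ol O_{p-1};\F)$ for all $\F$. We have seen this for $\F_2$. For the other fields, put $m=\lfloor n/2\rfloor$ and use Proposition~\ref{prop:sym-orbit} and Lemma~\ref{lem:tor}. The claim then reads
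\begin{align*}
2^r\binom mr&=\nu(m,r)+\nu(m,r-1)&&\text{if }n=2m,\ p=2r,\\
2^{r+1}\binom mr&=\nu(m,r)+\nu(m+1,r)&&\text{if }n=2m+1,\ p=2r+1,
\end{align*}
and these are the identities \eqref{eq:nu}. Since $M^c(O_p)$ is split, Lemma~\ref{lem:triangle} shows that $M^c(\ol O_{p-1})$ and $M^c(\ol O_p)$ are split, and that the map between them is zero. Every orbit closure belongs to such a pair. This proves both theorems when $\operatorname{char}\kk\neq2$.

\subsection{Characteristic two}\label{subsec:char2}
Finally let $\operatorname{char}\kk=2$, so that $\La/2=0$. In this case \eqref{eq:Pc} has a geometric explanation. Write an alternating matrix of size $n+1$ as
\[\hat\psi=\begin{pmatrix}\psi&v\\v^{T}&0\end{pmatrix},\qquad\text{and send it to }\ \phi=\psi+vv^T\in X.\]
This map is finite, surjective and radicial, since $\phi_{ii}=v_i^2$. From $x^T\phi x=(v^Tx)^2$ we get $\ker\phi=\ker\psi\cap v^\perp$. If $v$ lies in the image of $\psi$, then $\phi$, $\psi$ and $\hat\psi$ have the same rank. Otherwise $\rank\phi=\rank\psi+1$ and $\rank\hat\psi=\rank\psi+2$. So the preimage of $\ol O_{2r}$ is $\{\rank\hat\psi\leq2r\}$, and the preimage of $\ol O_{2r+1}$ is $\{\rank\psi\leq2r\}\times\mathbb A^n$. A finite universal homeomorphism induces an isomorphism on $M^c$ once the characteristic is inverted (see \cite{EK}). Case (c) of Theorem~\ref{thm:motive} therefore follows from case (b). \qed

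\end{document}
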